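\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\ad{\operatorname{ad}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\EE{\mathbb{E}}
\newcommand\NN{\mathbb{N}}
\newcommand\IIone{\mathrm{II}_1}

\title[Smooth derivations and uniform convergence]{Smooth derivations and uniform convergence on operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

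\begin{document}

\begin{abstract}
Galatan and Popa showed that smooth derivations of a von Neumann algebra into an operatorial Banach bimodule are inner if the algebra satisfies a regularity condition, and they left the general case open. We prove that no condition on the algebra is needed, even if the bimodule is operatorial only up to a constant. We also show that every pointwise convergent sequence of $*$-homomorphisms from a von Neumann algebra, or from any Grothendieck $C^*$-algebra, into an arbitrary $C^*$-algebra converges in norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra and $\cB$ a Banach $M$-bimodule. A basic problem in the cohomology of operator algebras is to decide when a derivation, that is, a linear map $\delta\colon M\to\cB$ with
\begin{equation}\label{eq:leibniz}
\delta(xy)=x\delta(y)+\delta(x)y,\qquad x,y\in M,
\end{equation}
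is \emph{inner}, meaning that it has the form $\ad T\colon x\mapsto Tx-xT$ with $T\in\cB$. When $M$ acts on a Hilbert space $H$ and $\cB$ is the ideal of compact operators, Johnson and Parrott \cite{JP} proved innerness except for certain algebras of type $\IIone$. Popa \cite{Popa87} settled the remaining case, and Popa and R\u{a}dulescu \cite{PR} studied the semifinite analogue.

Galatan and Popa \cite{GP} isolated two properties of the compact operators behind these results. The first is \emph{smoothness}: multiplication by a fixed element of $\cB$ is continuous from the unit ball of $M$, with the strong$^*$ topology, to $\cB$ with its norm. The second is that the norm is \emph{operatorial}:
\begin{equation}\label{eq:GP}
\|pTp+(1-p)T(1-p)\|=\max\{\|pTp\|,\|(1-p)T(1-p)\|\}
\end{equation}
for all $T\in\cB$ and all projections $p\in M$. Their Theorem~0.1 says that a derivation into an operatorial bimodule $\cB$ is inner if the derivation is smooth, or if $\cB$ is a smooth sub-bimodule of a dual normal operatorial bimodule. It assumes that every $\IIone$ factor summand of $M$ contains a diffuse abelian subalgebra which is ``wq-regular'', a weak form of regularity. They could remove this assumption for sub-bimodules of $\cL(H)$, \cite[Theorem 0.2 and Corollary 0.3]{GP}. Whether the result holds for all $\IIone$ factors and all smooth operatorial bimodules is posed as an open problem in the introduction of \cite{GP}. As explained there, a counterexample would have given a non-vanishing cohomology group that detects the absence of Cartan subalgebras. To our knowledge the problem has remained open. The recently announced solution of Kadison's similarity problem \cite{OAI} concerns the bimodule $\cL(H)$, and we do not use it.

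We solve the problem in Theorem~\ref{thm:main}: the first cohomology of \emph{every} von Neumann algebra with coefficients in \emph{every} smooth operatorial bimodule vanishes. No ambient dual normal bimodule is required. Moreover, \eqref{eq:GP} may be weakened to the estimate
\begin{equation}\label{eq:kappa}
\Big\|\sum_{i=1}^k T_i\Big\|\leq\kappa\max_i\|T_i\|,\qquad T_i\in p_i\cB p_i,
\end{equation}
for mutually orthogonal projections $p_i$ and some fixed $\kappa$. The maximum cannot be replaced by an $\ell^q$-norm for any $q<\infty$, see Example~\ref{ex:q}.

From Popa's work \cite{Popa87} we take the idea of comparing the values of $\delta$ on positive and negative powers of $v\lambda$, where $v$ is a given unitary and $\lambda$ is a unitary with $\delta(\lambda)=0$. In \cite{Popa87,GP} the resulting errors are controlled with Hilbert space vectors, which are not available here. We choose $\lambda$ at random instead and estimate the \emph{expectation} of each error in the norm of $\cB$. Popa's free independence theorem \cite{Popa95} makes the blocks of $v$ with respect to a partition into $k$ projections of size $O(k^{-1/2})$. A count then shows that the triangle inequality loses a factor of order $k$, and a single use of \eqref{eq:kappa} recovers that factor.

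Our second result concerns sequences. By work of Kallman \cite{Kallman} and Elliott \cite{Elliott72}, automorphisms of a von Neumann algebra that converge pointwise in norm to the identity converge uniformly. Elliott \cite{Elliott00} later proved the same for completely positive maps of the algebra into itself. A Banach space counterpart is due to Lotz \cite{Lotz}, who treated semigroups on Grothendieck spaces with the Dunford--Pettis property. In all these results the maps act on one fixed space and the limit is the identity. In Theorem~\ref{thm:seq} and Corollary~\ref{cor:hom} we allow arbitrary target $C^*$-algebras and arbitrary $*$-homomorphisms as limits, without any normality assumption. The domain may be any $C^*$-algebra which is a Grothendieck space, such as the Calkin algebra. It follows that such an algebra is never the closure of an increasing sequence of proper $C^*$-subalgebras.

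Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and sequences are treated in Section~\ref{sec:seq}. Section~\ref{sec:alt} gives a second argument for $\kappa=1$ which does not use freeness. We begin by fixing terminology.

\subsection{Terminology and elementary facts}

Throughout, $M$ is a von Neumann algebra with predual $M_*$ and closed unit ball $(M)_1$. A \emph{partition} is a finite family of mutually orthogonal projections with sum $1$. The $s^*$-topology is given by the seminorms $\|x\|_\omega=\omega(x^*x+xx^*)^{1/2}$, where $\omega$ runs through the normal states. If $M$ is diffuse, then for every such $\omega$ there are partitions on whose members $\omega$ is as small as we like. For a normal tracial state $\tau$ we put $\|x\|_2=\tau(x^*x)^{1/2}$. If $\tau$ is faithful, this norm induces the $s^*$-topology on $(M)_1$.

We shall use Akemann's theorem \cite{Akemann}, \cite[Section III.5]{Takesaki}: \emph{a bounded net that tends to $0$ in the $s^*$-topology tends to $0$ uniformly on every relatively weakly compact subset of $M_*$.}

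Banach bimodules are unital and satisfy $\|xTy\|\leq\|x\|\|T\|\|y\|$. Derivations of a $C^*$-algebra into a Banach bimodule are automatically bounded \cite{Ringrose}. By \eqref{eq:leibniz} we have $\delta(1)=0$ and
\begin{equation}\label{eq:corner}
p\,\delta(q)\,p=0\qquad\text{for projections $p,q$ with }pq=0.
\end{equation}

\begin{definition}
Let $\cB$ be a Banach $M$-bimodule.
\begin{enumerate}
\item A linear map $M\to\cB$ is \emph{smooth} if it is continuous from $(M)_1$ with the $s^*$-topology to $\cB$ with its norm. An element $T\in\cB$ is \emph{smooth} if $x\mapsto xT$ and $x\mapsto Tx$ are smooth. The bimodule is \emph{smooth} if all its elements are.
\item Let $\kappa\geq1$. We call $\cB$ \emph{$\kappa$-operatorial} if \eqref{eq:kappa} holds for all finite families of mutually orthogonal projections $p_i\in M$.
\end{enumerate}
\end{definition}

The smooth elements form a closed sub-bimodule. By induction on $k$, condition \eqref{eq:GP} is equivalent to being $1$-operatorial.

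For a derivation $\delta\colon M\to\cB$ and a unitary $u\in M$ let $c_\delta(u)=\delta(u)u^*$. Let $K_\delta$ be the norm closed convex hull of these elements. We have the cocycle identity
\begin{equation}\label{eq:cocycle}
c_\delta(uv)=c_\delta(u)+u\,c_\delta(v)\,u^*.
\end{equation}
The next lemma collects standard consequences, compare \cite[Section 2]{GP}.

\begin{lemma}\label{lem:K}
Let $\delta\colon M\to\cB$ be a derivation and $T\in K_\delta$.
\begin{enumerate}
\item\label{K1} We have $\|T\|\leq\|\delta\|$ and $T+K_{\delta-\ad T}\subseteq K_\delta$.
\item\label{K2} If $G$ is a norm compact group of unitaries, then $T_G=\int_Gc_\delta(u)\,\mathrm du$ lies in $K_\delta$, and $\delta=\ad T_G$ on the span of $G$.
\item\label{K3} If $\delta$ is smooth, then $T$, $\delta-\ad T$ and all values of $\delta$ are smooth. Moreover, there is a normal state $\omega$ such that $\|\delta(x)\|\to0$ as $\|x\|_\omega\to0$, $x\in(M)_1$.
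\item\label{K4} Let $\delta$ be smooth and let $\tau$ be a faithful normal tracial state. Then
\[\gamma(t)=\sup\{\|\delta(x)\|\colon x\in(M)_1,\ \|x\|_2\leq t\}\]
tends to $0$ with $t$, and $\|xT\|\leq2\gamma(\|x\|_2)$ for $x\in(M)_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle}, the affine isometry $S\mapsto c_\delta(u)+uSu^*$ preserves $K_\delta$, and it fixes $T_G$ if $u\in G$. It sends $T$ to $T+c_{\delta-\ad T}(u)$. This gives \eqref{K1} and \eqref{K2}. The first part of \eqref{K3} follows from $y\delta(x)=\delta(yx)-\delta(y)x$ and $\delta(x)y=\delta(xy)-x\delta(y)$. For the second, continuity at $0$ involves only countably many normal states, and we take a convex combination of them with positive weights. For \eqref{K4}, write $x\,c_\delta(u)=\delta(xu)u^*-\delta(x)$ and note that $\|xu\|_2=\|x\|_2$.
\end{proof}

For a partition $\cP=(p_i)$ we write $T_\cP$ for $T_G$ with $G=\{\sum_i\pm p_i\}$. Thus $\delta-\ad T_\cP$ vanishes on the span of $\cP$. By \eqref{eq:corner} and $\delta(1)=0$ we have $p_i\delta(p_j)p_i=0$ for all $i,j$, and therefore
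\begin{equation}\label{eq:offdiag}
p_iT_\cP\,p_i=0\qquad\text{for all }i.
\end{equation}

\section{Smooth derivations and operatorial bimodules}\label{sec:main}

We first show that smoothness of the values forces smoothness of the derivation. In \cite{GP} this is proved inside dual normal operatorial bimodules, but it holds in general.

\begin{proposition}\label{prop:auto}
Every derivation $\delta$ of $M$ into a smooth Banach bimodule $\cB$ is smooth.
\end{proposition}

\begin{proof}
Let $(q_n)_{n\in\NN}$ be orthogonal projections with sum $1$. Put $q_J=\sum_{n\in J}q_n$ for $J\subseteq\NN$ and $Q_N=q_1+\dots+q_N$. By smoothness of $\delta(q_J)$ and \eqref{eq:corner},
\[\delta(q_J)=\lim_{N\to\infty}Q_N\delta(q_J)Q_N=\lim_{N\to\infty}\sum_{n\in J,\ n\leq N}Q_N\delta(q_n)Q_N.\]
For $\varphi\in\cB^*$ the set function $J\mapsto\varphi(\delta(q_J))$ is thus a setwise limit of measures. It is countably additive by Nikod\'ym's convergence theorem. By the Orlicz--Pettis theorem, $\sum_n\delta(q_n)$ converges unconditionally in norm; see \cite[Chapter I]{DU} for both results.

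Now let $(p_i)_{i\in I}$ be any orthogonal family of projections, with sum $p$. Every countable subfamily of $(\delta(p_i))$ is summable by the above, so the whole family is summable. Put $S=\delta(p)-\sum_i\delta(p_i)$. For finite $F\subseteq I$ let $P_F=1-p+\sum_{i\in F}p_i$. Then
\[S=\delta(1-P_F)-\sum_{i\notin F}\delta(p_i),\]
so $P_FSP_F=0$ by \eqref{eq:corner}. Since $S$ is smooth and $P_F\uparrow1$, we get $S=0$.

Hence each $\varphi\circ\delta$ is completely additive on projections, and therefore normal \cite[Corollary III.3.11]{Takesaki}. So $\delta$ is weak$^*$-to-weak continuous, and in particular weakly compact. By Gantmacher's theorem, $\{\varphi\circ\delta\colon\|\varphi\|\leq1\}$ is a relatively weakly compact subset of $M_*$. Akemann's theorem shows that $\delta$ is smooth.
\end{proof}

The properly infinite case is easy, and for $\kappa=1$ innerness is contained in \cite{GP}.

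\begin{proposition}\label{prop:inf}
Let $M$ be properly infinite, $\cB$ $\kappa$-operatorial and $\delta\colon M\to\cB$ a smooth derivation. Then $\delta=\ad T$ for some $T\in K_\delta$.
\end{proposition}

\begin{proof}
Choose isometries $s_j\in M$, $j\in\NN$, with $\sum_js_js_j^*=1$. Put $T_j=\delta(s_j^*)s_j=-s_j^*\delta(s_j)$. Applying $\delta$ to $x=s_j^*(s_jxs_j^*)s_j$ gives
\[\delta(x)-\ad T_j(x)=s_j^*\,\delta(s_jxs_j^*)\,s_j.\]
Since $\|s_jxs_j^*\|_\omega^2\leq2\omega(s_js_j^*)$ on $(M)_1$, Lemma~\ref{lem:K}\eqref{K3} yields $\|\delta-\ad T_j\|\to0$. If $D\in\cB$ is smooth, then $\|D-s_i^*Ds_i\|\leq\|\ad D\|$ and $\|Ds_i\|=\|Ds_is_i^*\|\to0$. Thus $\|D\|\leq\|\ad D\|$. Taking $D=T_j-T_l$, we see that $(T_j)$ converges to a smooth element $T$ with $\delta=\ad T$.

Given $\varepsilon>0$, choose $p=\sum_{j\leq N}s_js_j^*$ with $\|T-pTp\|\leq\varepsilon$. For every $L$, permuting the $s_j$ produces unitaries $u_1,\dots,u_L$ such that the projections $u_lpu_l^*$ are mutually orthogonal. As $c_\delta(u)=T-uTu^*$,
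\[\Big\|T-\frac1L\sum_{l=1}^Lc_\delta(u_l)\Big\|=\Big\|\frac1L\sum_{l=1}^Lu_lTu_l^*\Big\|\leq\varepsilon+\frac{\kappa\|T\|}{L}.\]
Hence $T\in K_\delta$.
\end{proof}

For finite algebras the form of \eqref{eq:kappa} matters.

\begin{example}\label{ex:q}
Let $R=\bigotimes_{n\in\NN}M_2(\mathbb C)$ be the hyperfinite $\IIone$ factor. Let $u_n$ be a self-adjoint unitary of trace zero in the $n$-th tensor factor. For $2\leq q<\infty$ the bimodule $\cB=c_0(\NN,\mathrm L^q(R))$ is smooth. It satisfies \eqref{eq:kappa} with $(\sum_i\|T_i\|^q)^{1/q}$ on the right-hand side. The formula $\delta(x)=(u_nx-xu_n)_n$ defines a smooth derivation $R\to\cB$. If $\delta=\ad T$ with $T=(T_n)$, then $T_n-u_n$ commutes with $R$ and is thus a scalar. Then $\|T_n\|_q\geq|\tau(u_nT_n)|=1$ for all $n$, which is impossible. So $\delta$ is not inner.
\end{example}

We turn to $\IIone$ factors. For an even integer $L\geq4$ and $1\leq l\leq L$, let $I_l$ be the open arc of the unit circle with centre $\mathrm e^{2\pi\mathrm il/L}$ and normalized length $2/L$. These arcs cover the circle, and those whose indices have the same parity are disjoint. For a unitary $w$ put
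\[t_L(w)=\max_{l}\|1_{I_l}(w)\|_2.\]

\begin{lemma}\label{lem:powers}
There are constants $C_L$, and numbers $a_{m,r}\in[0,1]$ for $0<|r|\leq m$, with the following property. Let $M$ be a $\IIone$ factor, $\cB$ $\kappa$-operatorial and $\delta\colon M\to\cB$ a smooth derivation with $\|\delta\|\leq1$. Let $\cP$ be a partition, $\lambda$ a unitary in its span and $v\in M$ a unitary. Put
\[w=v\lambda,\qquad X=(\delta-\ad T_\cP)(v)\,v^*.\]
Then, for all $m\geq1$ and even $L\geq4$,
\begin{equation}\label{eq:powers}
\Big\|X+\sum_{0<|r|\leq m}a_{m,r}\,w^rXw^{-r}\Big\|\leq8\kappa\,\gamma(t_L(w))+\frac{4C_L}{m}.
\end{equation}
Moreover, $\|xX\|\leq4\gamma(\|x\|_2)$ for $x\in(M)_1$.
\end{lemma}

\begin{proof}
Let $c$ be the cocycle of $\delta-\ad T_\cP$. By Lemma~\ref{lem:K}, it takes values in $K_\delta-T_\cP$, and every $S\in K_\delta-K_\delta$ satisfies
\begin{equation}\label{eq:KK}
\|S\|\leq2,\qquad\|xS\|\leq4\gamma(\|x\|_2)\quad\text{for }x\in(M)_1.
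\end{equation}
This proves the last assertion. Since $c(\lambda)=0$, we have $c(w)=c(v)=X$. By \eqref{eq:cocycle}, for all integers $r$,
\begin{equation}\label{eq:two}
c(w^{r+1})=c(w^r)+w^rXw^{-r}=X+w\,c(w^r)\,w^*.
\end{equation}
Consider
\[D=\frac1m\sum_{n=1}^m\big(c(w^n)-c(w^{-n})\big)\in K_\delta-K_\delta.\]
The first identity in \eqref{eq:two} gives $D=\frac1m\sum_{n=1}^m\sum_{r=-n}^{n-1}w^rXw^{-r}$. This is the element on the left of \eqref{eq:powers}, and it defines the numbers $a_{m,r}$. The second identity gives
\[wDw^*-D=\frac1m\big(c(w^{m+1})-c(w)+c(w^{-m})-c(1)\big),\]
so $\|wD-Dw\|\leq4/m$. Hence $\|w^nD-Dw^n\|\leq4|n|/m$ for all integers $n$.

Choose real $\mathrm C^\infty$-functions $f_l$ supported in $I_l$ with $\sum_lf_l^2=1$, and let $C_L=\sum_l\sum_n|n||\hat f_l(n)|$. Then
\[\Big\|D-\sum_lf_l(w)Df_l(w)\Big\|\leq\sum_l\|f_l(w)D-Df_l(w)\|\leq\frac{4C_L}{m}.\]
With $p_l=1_{I_l}(w)$, the element $f_l(w)Df_l(w)$ lies in $p_l\cB p_l$. Its norm is at most $\|p_lD\|\leq4\gamma(t_L(w))$ by \eqref{eq:KK}. Applying \eqref{eq:kappa} separately to even and odd $l$ gives \eqref{eq:powers}.
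\end{proof}

Note that $X$ does not depend on $\lambda$. We shall remove the other terms in \eqref{eq:powers} by averaging over $\lambda$. Below, $\lambda_1,\lambda_2,\dots$ are independent random variables, uniformly distributed on the unit circle. The next lemma is the central estimate.

\begin{lemma}\label{lem:count}
Let $M$ be a $\IIone$ factor and $\cB$ $\kappa$-operatorial. Let $(e_j)_{j=1}^k$ be a partition with $\tau(e_j)=1/k$, let $h_j$ be a self-adjoint unitary of $e_jMe_j$, and put $\lambda=\sum_j\lambda_jh_j$. Suppose that $u\in M$ and $Y\in\cB$ satisfy
\[\|e_iue_j\|\leq2k^{-1/2},\qquad\|e_iYe_j\|\leq\alpha\qquad\text{for all }i,j.\]
Then, for $r\geq1$ and $W=\lambda(u\lambda)^{r-1}$,
\[\|\EE(WYW^*)\|\leq\kappa\,r!\,4^{r-1}\alpha.\]
\end{lemma}

\begin{proof}
For $J=(j_1,\dots,j_r)\in\{1,\dots,k\}^r$ let
\[x_J=h_{j_1}uh_{j_2}u\cdots uh_{j_r},\qquad\lambda_J=\lambda_{j_1}\cdots\lambda_{j_r}.\]
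Then $W=\sum_J\lambda_Jx_J$, $x_J=e_{j_1}x_Je_{j_r}$ and $\|x_J\|\leq(2k^{-1/2})^{r-1}$. Write $J\sim J'$ if $J'$ is a rearrangement of $J$. The expectation of $\lambda_J\overline{\lambda_{J'}}$ is $1$ if $J\sim J'$ and $0$ otherwise. Therefore
\begin{equation}\label{eq:expand}
S:=\EE(WYW^*)=\sum_{J\sim J'}x_J\,(e_{j_r}Ye_{j'_r})\,x_{J'}^*.
\end{equation}
Each term has norm at most $(4/k)^{r-1}\alpha$. The block $S_{i,l}=e_iSe_l$ is the sum of the terms with $j_1=i$ and $j'_1=l$.

For given $J$ there are at most $(r-1)!$ rearrangements $J'$ with a prescribed first entry. If $i=l$, there are $k^{r-1}$ choices of $J$. If $i\neq l$, then $l$ must occur among $j_2,\dots,j_r$, which leaves at most $(r-1)k^{r-2}$ choices. With $\beta=(r-1)!\,4^{r-1}\alpha$ we obtain
\[\|S_{i,i}\|\leq\beta,\qquad\|S_{i,l}\|\leq\frac{(r-1)\beta}{k}\quad(i\neq l).\]

Read indices modulo $k$. Since the $e_i$ are equivalent, for each $d$ there is a unitary $g\in M$ with $ge_ig^*=e_{i+d}$ for all $i$. Then $S_{i,i+d}\,g\in e_i\cB e_i$, and \eqref{eq:kappa} gives
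\[\Big\|\sum_iS_{i,i+d}\Big\|=\Big\|\sum_iS_{i,i+d}\,g\Big\|\leq\kappa\max_i\|S_{i,i+d}\|.\]
Summing over $d=0,\dots,k-1$ yields $\|S\|\leq\kappa\beta+\kappa(r-1)\beta=\kappa r\beta$.
\end{proof}

The hypothesis on $u$ comes from freeness, by an estimate familiar from the paving of free elements, compare \cite{Popa14}.

\begin{lemma}\label{lem:free}
Let $N_1,N_2$ be free von Neumann subalgebras of a $\IIone$ factor. If $e,f\in N_1$ are projections of trace $1/k$ and $u\in N_2$ is a unitary of trace zero, then $\|euf\|\leq2k^{-1/2}$.
\end{lemma}

\begin{proof}
In $\mathrm L^2(N_1\vee N_2)$, let $Q$ be the projection onto the closed span of $1$ and the alternating words of trace-zero elements that begin in $N_2$. The range of $1-Q$ is spanned by those words that begin in $N_1$. Hence $Q(e-\tau(e))Q=0$ and $(1-Q)u(1-Q)=0$. The first identity gives $\|eQ\|=k^{-1/2}$, and likewise $\|Qf\|=k^{-1/2}$. The second gives $euf=eQuf+e(1-Q)uQf$.
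\end{proof}

Free subalgebras are available in ultrapowers. Let $\tau$ be a normal tracial state on $M$ and $\cU$ a free ultrafilter on $\NN$. Put
\[\mathcal J=\{(x_n)\in\ell^\infty(\NN,M)\colon\lim\nolimits_\cU\|x_n\|_2=0\},\qquad M^\cU=\ell^\infty(\NN,M)/\mathcal J.\]
Then $M^\cU$ is a von Neumann algebra with the faithful normal trace $\lim_\cU\tau(x_n)$. Partitions in $M^\cU$ lift to sequences of partitions in $M$, and $M^\cU$ is a $\IIone$ factor if $M$ is. Popa's theorem \cite{Popa95} states: \emph{if $M$ is a $\IIone$ factor and $F\subset M$ is finite, then $M^\cU$ contains a diffuse abelian von Neumann subalgebra that is free from the von Neumann algebra generated by $F$.}

\begin{lemma}\label{lem:ultra}
Let $\delta_n\colon M\to\cB_n$ be uniformly bounded derivations into $\kappa$-operatorial bimodules. Suppose that for every $\varepsilon>0$ there are $t>0$ and $n_0$ such that $\|\delta_n(x)\|\leq\varepsilon$ whenever $n\geq n_0$, $x\in(M)_1$ and $\|x\|_2\leq t$. Then $(x_n)\mapsto(\delta_n(x_n))$ induces a smooth derivation $\tilde\delta$ of $M^\cU$ into a $\kappa$-operatorial $M^\cU$-bimodule contained in the Banach space ultraproduct $(\cB_n)_\cU$. Moreover, $\|\tilde\delta\|=\lim_\cU\|\delta_n\|$.
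\end{lemma}

\begin{proof}
The ultraproduct is a $\kappa$-operatorial bimodule over $\ell^\infty(\NN,M)$. The elements annihilated by $\mathcal J$ from both sides form a closed sub-bimodule $\tilde\cB$. It is a Banach $M^\cU$-bimodule, and it is $\kappa$-operatorial because partitions lift. The derivation $(x_n)\mapsto(\delta_n(x_n))$ vanishes on $\mathcal J$ by assumption. By \eqref{eq:leibniz} it therefore takes values in $\tilde\cB$. Smoothness and the norm formula follow because contractions lift to contractions.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $M$ be a $\IIone$ factor, $\cB$ $\kappa$-operatorial and $\delta\colon M\to\cB$ a smooth derivation. Then $\delta=\ad T$ for some $T\in K_\delta$.
\end{proposition}

\begin{proof}
We may assume that $\|\delta\|\leq1$.

\emph{Step 1.} Let $F\subset M$ be a finite set of unitaries of trace zero and let $\varepsilon>0$. We claim that some $T\in K_\delta$ satisfies $\|\delta(v)-\ad T(v)\|<\varepsilon$ for all $v\in F$.

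Let $\tilde\delta$ be given by Lemma~\ref{lem:ultra} for the constant sequence $\delta_n=\delta$. In this step $\gamma$ and $T_\cP$ refer to $\tilde\delta$. By Popa's theorem there is a diffuse abelian algebra $N_1\subset M^\cU$ that is free from $F$. For $k\geq1$ take a partition $\cP=(e_j^+,e_j^-)_{j=1}^k$ in $N_1$ into $2k$ projections of equal trace. Put
\[e_j=e_j^++e_j^-,\qquad h_j=e_j^+-e_j^-,\qquad\lambda=\sum_j\lambda_jh_j.\]
Fix $v\in F$ and define $w=v\lambda$ and $X$ as in Lemma~\ref{lem:powers}. For every value of the random variables we have $\tau(\lambda)=\tau(v)=0$. Freeness gives $\tau(w^n)=0$ for $n\neq0$. So the spectral distribution of $w$ is Haar measure, and $t_L(w)=(2/L)^{1/2}$.

For $r\geq1$ we can write
\begin{align*}
w^rXw^{-r}&=v\,(WXW^*)\,v^*&&\text{with }W=\lambda(v\lambda)^{r-1},\\
w^{-r}Xw^{r}&=W'(v^*Xv)W'^*&&\text{with }W'=\lambda^*(v^*\lambda^*)^{r-1}.
\end{align*}
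Here $\lambda^*$ has the same distribution as $\lambda$. By Lemma~\ref{lem:free} and the last assertion of Lemma~\ref{lem:powers}, Lemma~\ref{lem:count} applies to $(u,Y)=(v,X)$ and to $(u,Y)=(v^*,v^*Xv)$, with $\alpha=4\gamma(k^{-1/2})$. Taking expectations in \eqref{eq:powers}, we obtain
\begin{equation}\label{eq:final}
\|X\|\leq8\kappa\,\gamma\big((2/L)^{1/2}\big)+\frac{4C_L}{m}+2\kappa\,m\,m!\,4^{m}\gamma(k^{-1/2}).
\end{equation}
The function $\gamma$ does not depend on $L$, $m$, $k$ or $v$. Choose first $L$, then $m$, and then $k$, so that each of the three terms is less than $\varepsilon/3$. Then $\|\tilde\delta(v)-\ad T_\cP(v)\|<\varepsilon$ for all $v\in F$.

Lift $\cP$ to partitions $\cP_n$ in $M$. Then $T_\cP$ is represented by the elements $T_{\cP_n}\in K_\delta$ formed with $\delta$. For $\cU$-almost all $n$, the element $T_{\cP_n}$ proves the claim.

\emph{Step 2.} By Step 1 there is a net $(T_i)$ in $K_\delta$ such that $\ad T_i(v)\to\delta(v)$ for all unitaries $v$ of trace zero. Let $v$ be an arbitrary unitary. Apply Lyapunov's convexity theorem in a maximal abelian subalgebra containing $v$, which is diffuse. It gives a projection $p$ with $\tau(p)=1/2$ and $\tau(pv)=\tau(v)/2$. With $h=2p-1$, the factorization $v=h(hv)$ expresses $v$ as a product of two unitaries of trace zero. By \eqref{eq:leibniz}, $\ad T_i(v)\to\delta(v)$ for all unitaries $v$.

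\emph{Step 3.} Now let $\gamma$ refer to $\delta$. Fix a partition $(e_l)_{l=1}^k$ in $M$ with $\tau(e_l)=1/k$, and put $D=T_i-T_j$. By Step 2, $\|uDu^*-D\|\to0$ as $i,j\to\infty$ for each of the unitaries $u=\sum_l\pm e_l$. The average of $uDu^*$ over these unitaries is $\sum_le_lDe_l$. By \eqref{eq:kappa} and Lemma~\ref{lem:K}\eqref{K4},
\[\limsup_{i,j}\|T_i-T_j\|\leq4\kappa\,\gamma(k^{-1/2}).\]
Since $k$ is arbitrary, $(T_i)$ converges to some $T\in K_\delta$, and $\delta=\ad T$.
\end{proof}

It remains to assemble the central summands.

\begin{theorem}\label{thm:main}
Let $M$ be a von Neumann algebra, $\cB$ a $\kappa$-operatorial Banach $M$-bimodule and $\delta\colon M\to\cB$ a derivation. The following are equivalent.
\begin{enumerate}
\item\label{m1} All values of $\delta$ are smooth.
\item\label{m2} The derivation $\delta$ is smooth.
\item\label{m3} There is a smooth $T\in\cB$ with $\delta=\ad T$.
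\end{enumerate}
In this case $T$ can be chosen in $K_\delta$, so that $\|T\|\leq\|\delta\|$. In particular, every derivation of $M$ into a smooth $\kappa$-operatorial bimodule is inner.
\end{theorem}

\begin{proof}
The smooth elements form a closed sub-bimodule. Hence \eqref{m3} implies \eqref{m1}, and \eqref{m1} implies \eqref{m2} by Proposition~\ref{prop:auto}. Assume \eqref{m2}. We first show that
\begin{equation}\label{eq:approx}
\inf_{T\in K_\delta}\|\delta-\ad T\|=0.
\end{equation}

Let $\varepsilon>0$. Choose a normal state $\omega$ and $\eta>0$ such that $\|\delta(x)\|\leq\varepsilon$ for $x\in(M)_1$ with $\|x\|_\omega^2\leq2\eta$. There is a partition $\cP=(z_i)$ into central projections such that, for each $i$, either $z_iM$ is properly infinite, or $z_iM$ is a finite factor, or $\omega(z_i)\leq\eta$. Indeed, consider the centre of the finite part of $M$. Its diffuse part can be cut into pieces of mass at most $\eta$. Its atomic part has mass at most $\eta$ once finitely many atoms are removed.

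The derivation $\delta'=\delta-\ad T_\cP$ vanishes on every $z_i$. So it restricts to smooth derivations $\delta_i\colon z_iM\to z_i\cB z_i$. By \eqref{eq:offdiag}, we have $\delta_i(x)=z_i\delta(x)z_i$ for $x\in z_iM$.

If $z_iM$ is properly infinite or a finite factor, then $\delta_i=\ad T_i$ with $T_i\in K_{\delta_i}$. This follows from Propositions~\ref{prop:inf} and~\ref{prop:factor}, or from Lemma~\ref{lem:K}\eqref{K2} if $z_iM$ is a matrix algebra. For the remaining indices we have $\|\delta_i\|\leq\varepsilon$, and we put $T_i=0\in K_{\delta_i}$.

For unitaries $u_i\in z_iM$ we have $c_{\delta'}(\sum_iu_i)=\sum_ic_{\delta_i}(u_i)$. Hence $\sum_iT_i\in K_{\delta'}$, and $T=T_\cP+\sum_iT_i$ lies in $K_\delta$ by Lemma~\ref{lem:K}\eqref{K1}. Now $(\delta-\ad T)(x)$ is the sum of the elements $\delta_i(z_ix)$ over the remaining indices. So $\|\delta-\ad T\|\leq\kappa\varepsilon$, which proves \eqref{eq:approx}.

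Put $S_0=0$. Given $S_{n-1}\in K_\delta$, apply \eqref{eq:approx} to the smooth derivation $\delta-\ad S_{n-1}$. By Lemma~\ref{lem:K}\eqref{K1} this gives $S_n\in K_\delta$ with
\[\|\delta-\ad S_n\|\leq2^{-n},\qquad\|S_n-S_{n-1}\|\leq\|\delta-\ad S_{n-1}\|.\]
Thus $(S_n)$ converges to some $T\in K_\delta$ with $\delta=\ad T$. This element is smooth by Lemma~\ref{lem:K}\eqref{K3}.
\end{proof}

\section{Sequences of derivations and homomorphisms}\label{sec:seq}

A Banach space is a \emph{Grothendieck space} if every weak$^*$ null sequence in its dual is weakly null. Pfitzner \cite{Pfitzner} proved that von Neumann algebras have this property. It passes to quotients, and in particular to the Calkin algebra.

If $\pi\colon A\to\cL(H)$ is a possibly degenerate $*$-representation, a \emph{$\pi$-derivation} is a linear map $\delta\colon A\to\cL(H)$ with $\delta(ab)=\pi(a)\delta(b)+\delta(a)\pi(b)$. Such maps need not be smooth. The point of the next proof is that a pointwise null sequence of them becomes smooth in the limit.

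\begin{theorem}\label{thm:seq}
Let $A$ be a $C^*$-algebra which is a Grothendieck space. Let $\pi_n\colon A\to\cL(H_n)$ be $*$-representations and let $\delta_n$ be $\pi_n$-derivations. If $\|\delta_n(a)\|\to0$ for every $a\in A$, then $\|\delta_n\|\to0$.
\end{theorem}

\begin{proof}
The $\delta_n$ are uniformly bounded. Let $M=A^{**}$ and extend $\pi_n$ and $\delta_n$ to weak$^*$ continuous maps on $M$. The extension of $\delta_n$ is again a $\pi_n$-derivation, with the same norm. For any normal functionals $\psi_n$ on $\cL(H_n)$ of norm at most one, the sequence $(\psi_n\circ\delta_n)$ is weak$^*$ null in $A^*$. Therefore
\begin{equation}\label{eq:weak}
\psi_n\circ\delta_n\to0\quad\text{weakly in }A^*=M_*.
\end{equation}
In particular $\|\delta_n(x)\|\to0$ for every $x\in M$.

\emph{Step 1.} We show that there is a normal state $\omega$ on $M$ such that for each $\varepsilon>0$ there are $\eta>0$ and $n_0$ with
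\begin{equation}\label{eq:control}
\|\delta_n(x)\|\leq\varepsilon\qquad\text{whenever }n\geq n_0,\ x\in(M)_1,\ \|x\|_\omega\leq\eta.
\end{equation}
By taking a countable convex combination, it suffices to find $\omega$ for each $\varepsilon$ separately. Suppose this fails for some $\varepsilon$. We can then choose inductively $n_1<n_2<\dots$, elements $x_k\in(M)_1$, functionals $\varphi_k=\psi_{n_k}\circ\delta_{n_k}$ as in \eqref{eq:weak}, and normal states $\omega_k$, such that
\[|\varphi_k(x_k)|>\varepsilon,\qquad\|x_k\|_{\omega_j}\leq2^{-k}\quad(j<k).\]
Here $\omega_k$ is chosen last, as the average of four normal states of which $\varphi_k$ is a linear combination.

Let $p$ be the support of $\rho=\sum_j2^{-j}\omega_j$ and put $y_k=px_kp$. Then $\varphi_k(y_k)=\varphi_k(x_k)$ and $\|y_k\|_\rho\leq\|x_k\|_\rho\to0$. As $\rho$ is faithful on $pMp$, we have $y_k\to0$ in the $s^*$-topology. The set $\{\varphi_k\}$ is relatively weakly compact by \eqref{eq:weak}. Akemann's theorem gives $\varphi_k(y_k)\to0$, a contradiction.

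\emph{Step 2.} Let $z\in M$ be a central projection. The map $x\mapsto\pi_n(z)\delta_n(x)\pi_n(z)$ is a derivation of $zM$ for its unital representation on $\pi_n(z)H_n$. It differs from $\delta_n|_{zM}$ by at most $2\|\delta_n(z)\|$ in norm, and this tends to $0$. These compressions are still pointwise null and satisfy \eqref{eq:control} for a normal state of $zM$. We may therefore assume that the $\pi_n$ are unital and that $M$ is either properly infinite or finite. Each $\cL(H_n)$ is then a $1$-operatorial $M$-bimodule.

Suppose that $M$ is properly infinite. Given $\varepsilon$, take $\eta$ as in \eqref{eq:control} and an isometry $s\in M$ with $2\omega(ss^*)\leq\eta^2$. From $x=s^*(sxs^*)s$ we get
\[\|\delta_n\|\leq\|\delta_n(s^*)\|+\varepsilon+\|\delta_n(s)\|\qquad(n\geq n_0).\]
Hence $\|\delta_n\|\to0$.

\emph{Step 3.} Suppose that $M$ is finite. Let $\tau$ be the composition of $\omega$ with the centre-valued trace. The support of $\tau$ is central and dominates that of $\omega$. So $\|x\|_2\to0$ implies $\|x\|_\omega\to0$ on $(M)_1$, and Lemma~\ref{lem:ultra} applies for every free ultrafilter $\cU$. By Theorem~\ref{thm:main}, $\tilde\delta=\ad T$ with $T\in K_{\tilde\delta}$. Since $\tilde\delta$ vanishes on constant sequences, $T$ commutes with them.

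Let $t>0$. The algebra $M$ is the direct sum of a diffuse algebra and a product of matrix algebras. Hence there is a central projection $z$ such that $zM$ is finite-dimensional and $1-z$ is a finite sum of orthogonal projections $e_j$ with $\|e_j\|_2\leq t$. With $\gamma$ referring to $\tilde\delta$, Lemma~\ref{lem:K}\eqref{K4} gives
\[\|(1-z)T\|=\Big\|\sum_je_jTe_j\Big\|\leq2\gamma(t).\]
Every element of $zM^\cU$ is represented by a constant sequence, so $\tilde\delta$ vanishes on $zM^\cU$. Thus $\tilde\delta=\ad((1-z)T)$ has norm at most $4\gamma(t)$. Letting $t\to0$, we get $\lim_\cU\|\delta_n\|=0$ for every free ultrafilter $\cU$.
\end{proof}

\begin{remark}
The bimodules in Step 3 consist of Hilbert space operators, so the results of \cite{GP} could be used there in place of Theorem~\ref{thm:main}. The derivation identity cannot be dropped: if $(e_{ij})$ are the matrix units of $\cL(\ell^2)$, the maps $x\mapsto e_{nn}xe_{11}$ have norm one and tend to $0$ pointwise. The coordinates of the derivation in Example~\ref{ex:q} show that arbitrary Banach bimodules are not allowed either.
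\end{remark}

The following corollary contains the theorem of Kallman and Elliott on automorphisms of von Neumann algebras.

\begin{corollary}\label{cor:hom}
Let $A$ be a $C^*$-algebra which is a Grothendieck space, and let $B_n$ be arbitrary $C^*$-algebras.
\begin{enumerate}
\item\label{h1} Let $\pi_n,\rho_n\colon A\to B_n$ be $*$-homomorphisms with $\|\pi_n(a)-\rho_n(a)\|\to0$ for all $a\in A$. Then $\|\pi_n-\rho_n\|\to0$.
\item\label{h2} If the algebras and maps are unital, it suffices in \eqref{h1} that the $\rho_n$ be completely positive.
\item\label{h3} Let the algebras be unital, and let $\rho_n\colon A\to B_n$ be unital completely positive maps with $\|\rho_n(ab)-\rho_n(a)\rho_n(b)\|\to0$ for all $a,b\in A$. Then this convergence is uniform for $\|a\|,\|b\|\leq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Represent $B_n$ faithfully and nondegenerately on $H_n$. Let $\sigma_n$ be representations of $A$ on $H_n'$ and let $V_n\colon H_n\to H_n'$ be bounded. Then
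\[\Delta_n(a)=\sigma_n(a)V_n-V_n\pi_n(a)\]
is the only nonzero corner of a $(\pi_n\oplus\sigma_n)$-derivation. By Theorem~\ref{thm:seq}, if $\Delta_n\to0$ pointwise, then $\|\Delta_n\|\to0$. For \eqref{h1} take $\sigma_n=\rho_n$ and $V_n=1$.

For \eqref{h2} and \eqref{h3}, let $\rho_n=V_n^*\sigma_n(\cdot)V_n$ be a Stinespring dilation with $V_n$ isometric. In \eqref{h2},
\[\Delta_n(a)^*\Delta_n(a)=\rho_n(a^*a)-\rho_n(a)^*\pi_n(a)-\pi_n(a)^*\rho_n(a)+\pi_n(a^*a)\]
tends to $0$, and $\rho_n-\pi_n=V_n^*\Delta_n$.

In \eqref{h3}, put $P_n=V_nV_n^*$. Then
\[\rho_n(ab)-\rho_n(a)\rho_n(b)=V_n^*\sigma_n(a)(1-P_n)\sigma_n(b)V_n.\]
Taking $a=b^*$ gives $\|(1-P_n)\sigma_n(b)P_n\|\to0$ for all $b$. Hence the derivations $b\mapsto P_n\sigma_n(b)-\sigma_n(b)P_n$ tend to $0$ pointwise, and so in norm. The displayed identity now gives the assertion.
\end{proof}

The next consequence should be compared with the uncountable cofinality of the unitary group of $\ell^2$, proved by Ricard and Rosendal \cite{RR}. Here the union is only assumed to be dense.

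\begin{corollary}
Let $A$ be a $C^*$-algebra which is a Grothendieck space. If $A_1\subseteq A_2\subseteq\cdots$ are $C^*$-subalgebras with norm dense union, then $A_n=A$ for some $n$.
\end{corollary}

\begin{proof}
Let $\pi$ be the direct sum of the universal representation of $A$ and a one-dimensional zero representation. By the bicommutant and Hahn--Banach theorems, $\pi(A)\subseteq\pi(A_n)''$ only if $A_n=A$. Suppose that every $A_n$ is proper. Then there are $T_n\in\pi(A_n)'$ such that the derivations $\delta_n=(\ad T_n)\circ\pi$ have norm one. Since $\delta_n$ vanishes on $A_n$, the sequence tends to $0$ pointwise. This contradicts Theorem~\ref{thm:seq}.
\end{proof}

\section{A second proof of Proposition \ref{prop:factor} for $\kappa=1$}\label{sec:alt}

When $\kappa=1$, the estimate \eqref{eq:kappa} can be iterated without loss. This leads to the following inequality. With constant one, it is known to characterize the bimodules that can be represented on a Hilbert space, see \cite{Magajna}. It therefore also offers a way of reducing the case $\kappa=1$ to \cite[Corollary 0.3]{GP}. We use it instead for a direct argument that needs neither ultrapowers nor freeness.

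\begin{lemma}\label{lem:rc}
Let $M$ be a $\IIone$ factor and $\cB$ $1$-operatorial. For finitely many $a_i,b_i\in M$ and $T_i\in\cB$,
\[\Big\|\sum_ia_iT_ib_i\Big\|\leq16\,\Big\|\sum_ia_ia_i^*\Big\|^{1/2}\,\max_i\|T_i\|\,\Big\|\sum_ib_i^*b_i\Big\|^{1/2}.\]
\end{lemma}

\begin{proof}
We may assume that the three norm factors on the right are at most one. Choose $2\times2$ matrix units $(e_{rs})$ in $M$ with $e_{11}+e_{22}=1$, and put $p=e_{11}$.

Suppose first that $a_i,b_i\in pMp$ and $T_i\in p\cB p$. We show by induction on the number $n$ of terms that the sum has norm at most one. For $n=2$ this follows from
\[a_1T_1b_1+a_2T_2b_2=(a_1+a_2e_{12})(T_1+e_{21}T_2e_{12})(b_1+e_{21}b_2).\]
For $n>2$ and $\varepsilon>0$, let $a=(\varepsilon p+\sum_{i<n}a_ia_i^*)^{1/2}$ and $b=(\varepsilon p+\sum_{i<n}b_i^*b_i)^{1/2}$. These are invertible in $pMp$. By induction, $S=\sum_{i<n}a^{-1}a_iT_ib_ib^{-1}$ has norm at most one. The full sum equals $aSb+a_nT_nb_n$, so its norm is at most $1+\varepsilon$.

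In general, write $y_{rs}=e_{1r}ye_{s1}$ for $y$ in $M$ or $\cB$. Then
\[\sum_ia_iT_ib_i=\sum_{r,c,d,s=1}^2e_{r1}\Big(\sum_i(a_i)_{rc}(T_i)_{cd}(b_i)_{ds}\Big)e_{1s},\]
and the first case applies to each of the $16$ inner sums.
\end{proof}

\begin{proof}[Second proof of Proposition \ref{prop:factor}, if $\kappa=1$]
Assume that $\|\delta\|\leq1$. Let $\cP_k=(e_j)_{j=1}^k$ be any partition in $M$ with $\tau(e_j)=1/k$, and let $v\in M$ be any unitary. Put $\lambda=\sum_j\lambda_je_j$ and define $w$ and $X$ as in Lemma~\ref{lem:powers}.

We use the notation of the proof of Lemma~\ref{lem:count}, with $h_j=e_j$ and $u=v$ or $u=v^*$. Summing over $j_r,\dots,j_1$ in this order gives $\sum_Jx_Jx_J^*=1$. Each $J$ has at most $r!$ rearrangements. So Lemma~\ref{lem:rc}, applied to \eqref{eq:expand}, yields
\[\|\EE(w^rXw^{-r})\|\leq64\,|r|!\,\gamma(k^{-1/2}),\qquad r\neq0.\]

For $r\geq1$ and $u=v$ we have $\tau(w^r)=\sum_J\lambda_J\tau(vx_J)$. Since $x_J=x_Je_{j_r}$, the Cauchy--Schwarz inequality gives $|\tau(vx_J)|^2\leq\tau(x_Jx_J^*)/k$. Hence $\EE|\tau(w^r)|^2\leq r!/k$. Majorizing each $1_{I_l}$ by a trigonometric polynomial of mean less than $3/L$, we see that the probability of $t_L(w)^2>3/L$ tends to $0$ as $k\to\infty$.

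Take expectations in \eqref{eq:powers} and use $\gamma\leq1$. This gives
\[\limsup_{k\to\infty}\|\delta(v)-\ad T_{\cP_k}(v)\|\leq8\gamma\big((3/L)^{1/2}\big)+\frac{4C_L}{m}.\]
Letting $m\to\infty$ and then $L\to\infty$, we find that $\ad T_{\cP_k}(v)\to\delta(v)$ for all unitaries $v$. Step 3 of the first proof completes the argument.
\end{proof}

\end{document}
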